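# The Hodge stack as a double delooping: a proof by nilpotent descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moulinos proved that the Hodge stack of a derived scheme is the two-fold delooping of its filtered loop space. His proof rests on the Gaitsgory–Rozenblyum equivalence between formal groupoids and formal moduli problems. We give a short proof that does not use this equivalence. We write the Hodge stack down explicitly, identify the loop 2-groupoid with a double Čech nerve, and deloop using an elementary descent lemma.

## 1. Introduction

Let $X$ be a derived scheme in characteristic zero. The main theorem of Moulinos [M, Theorem 1.1] says that the filtered loop space $\mathcal L_{fil}(X)$ of Moulinos–Robalo–Toën [MRT] is the $(1,1)$ term of a 2-groupoid $\mathcal L^{\bullet,\bullet}$ of formal derived stacks over $\mathbb A^1/\mathbb G_m$, and that

$$\mathrm B^{(2)}\mathcal L^{\bullet,\bullet}\simeq X_{Hod}.$$

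Here $X_{Hod}$ is Simpson's degeneration of the de Rham stack [S].

**Previous work.** The only earlier proof I know is the one in [M]. It identifies $\mathcal L^{\bullet,\bullet}$ with a Čech nerve, by an affinization argument carried out separately over the two points of $\mathbb A^1/\mathbb G_m$. It proves formal completeness in bidegree $(1,1)$ and propagates it to the other bidegrees. It then obtains both deloopings from the theorem that formal groupoids are equivalent to formal moduli problems [GR, Ch. 5, Theorem 2.3.2]. This is the deep step. It constructs the quotient of an arbitrary formal groupoid, using the deformation theory and the theory of inf-schemes developed in the preceding chapters of [GR].

**What is new.** The contribution of this paper is a proof with the following simplifications.

1. No existence theorem for quotients is needed, because both deloopings are given by formulas.
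2. Their universal property follows from one induction on square-zero extensions (Lemma 1).
3. Formal completeness holds in all bidegrees at once, because a map of sets with a retraction is injective.

We use no result of [M] and nothing from the theory of formal moduli problems. The general facts we quote are listed in §3. The proof also gives a version with no finiteness hypothesis on $X$.

**Credit for the ingredients.** Viewing $\mathcal L^{\bullet,\bullet}$ as a Čech nerve is Moulinos's idea. Our formula for the Hodge stack is the filtered de Rham stack of Bhatt's notes [B, §2.3], written as a completed Weil restriction as in Hekking–Khan–Rydh [HeKR]. Lemma 1 is a variant of the descent for nil-immersions of Halpern-Leistner–Preygel [HLP], and we prove it in full.

## 2. Definitions and statement

Fix a commutative $\mathbb Q$-algebra $k$, and put $\Theta=\mathbb A^1_k/\mathbb G_m$. Algebras are $E_\infty$-algebras, or equivalently cdgas. Limits and tensor products are derived.

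### Formal stacks

A *test ring* is a connective $k$-algebra $A$ with a map $\operatorname{Spec}A\to\Theta$, that is, a line bundle $L$ and a map $t:L\to A$. Put

$$\overline A=\operatorname{cofib}(t)=\mathcal O(\operatorname{Spec}A\times_\Theta \mathrm B\mathbb G_m),\qquad A_{red}=(\pi_0A)_{red}.$$

A *prestack* is a functor from test rings to spaces, and a *stack* is a prestack satisfying étale hyperdescent. A derived $k$-scheme $X$ gives the stack $X_\Theta=X\times\Theta$, with $X_\Theta(A)=X(A)$. We write $\check C_\bullet(f)$ for the Čech nerve of a map $f$.

A ring map is a *nilpotent surjection* if on $\pi_0$ it is surjective with nilpotent kernel. Such maps are stable under composition, pushout and pullback. A prestack $F$ is *formal* if it satisfies the following two conditions.

- **(F1)** $F(A)\simeq\lim_nF(\tau_{\le n}A)$.
- **(F2)** $F(C\times_DE)\simeq F(C)\times_{F(D)}F(E)$ whenever $E\to D$ is a nilpotent surjection.

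This is the condition called "admitting a deformation theory" in [M, §2].

A prestack is *laft* if, for each $n$, it commutes with filtered colimits of $n$-truncated test rings. This holds for $X_\Theta$ when $X$ is locally almost of finite presentation over $k$, and we then call $X$ laft. A *nil-isomorphism* is a map of prestacks that is an equivalence on reduced discrete test rings.

Put $Y_{dR}(A)=Y(A_{red})$. The *completion* of $Y$ along a map $X_\Theta\to Y$ is

$$\widehat Y=Y\times_{Y_{dR}}(X_\Theta)_{dR}.$$

By construction, $X_\Theta\to\widehat Y$ is a nil-isomorphism.

The *delooping* $\mathrm BG$ of a groupoid $G$ in formal stacks is its colimit in formal stacks. For a 2-groupoid, that is, a groupoid in groupoids, $\mathrm B^{(2)}$ means delooping twice. Remark 1 checks that our deloopings are those of [M].

### The objects

We recall the definitions of [M, §§5–6]. For $m,n\ge0$ put

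$$N_n(A)=\underbrace{A\times_{\overline A}\cdots\times_{\overline A}A}_{n+1},\qquad
N_{m,n}(A)=\underbrace{A\times_{N_n(A)}\cdots\times_{N_n(A)}A}_{m+1}.$$

The second limit is taken along the diagonal $A\to N_n(A)$, in algebras that need not be connective. As modules,

$$N_n(A)\simeq A\oplus L^{\oplus n},\qquad N_{m,n}(A)\simeq A\oplus L^{\oplus mn}[-1].\tag{1}$$

Both constructions commute with base change and are defined over $\mathbb Q$. They give relative affine stacks over $\Theta$ in the sense of Toën [T]:

$$S^{0,n}_{fil}=\operatorname{Spec}_\Theta N_n,\qquad S^{1,m,n}_{fil}=\operatorname{Spec}^\Delta_\Theta N_{m,n}.$$

On a discrete test ring $A$, the second has points $\operatorname{Map}_{A\text{-alg}}(N_{m,n}(A),A)$. It is regarded as a derived stack by left Kan extension. Using mapping stacks relative to $\Theta$, define

$$Z^n=\underline{\operatorname{Map}}(S^{0,n}_{fil},X_\Theta),\qquad
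\mathcal L^{m,n}=\underline{\operatorname{Map}}(S^{1,m,n}_{fil},X_\Theta).$$

Thus $Z^n(A)=X(N_n(A))$. Completing along the constant maps, put

$$X^n_\lambda=\widehat{Z^n},\qquad X_{Hod}=\mathrm BX^\bullet_\lambda.$$

The existence of this delooping is part of what we prove. Our candidate for it is

$$H(A)=X(\overline A)\times_{X(\overline{A_{red}})}X(A_{red}).$$

In other words, $H=\widehat W$, where $W(A)=X(\overline A)$.

**Theorem.** *Let $X$ be any derived scheme over $k$.*

**(a)** *The prestacks $H$, $X_\lambda^n$ and $\mathcal L^{m,n}$ are formal stacks, and the maps to them from $X_\Theta$ are nil-isomorphisms. There are equivalences*

$$X^\bullet_\lambda\simeq\check C_\bullet(X_\Theta\to H),\qquad
\mathcal L^{\bullet,n}\simeq\check C_\bullet(X_\Theta\to X^n_\lambda),\tag{2}$$

*natural in $X$ and $[n]$. The bisimplicial object $\mathcal L^{\bullet,\bullet}$ is a 2-groupoid, and $\mathcal L^{1,1}\simeq\mathcal L_{fil}(X)$.*

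**(b)** *If $X$ is laft, then all these stacks are laft, and*

$$\mathrm B\mathcal L^{\bullet,n}\simeq X^n_\lambda,\qquad
\mathrm B^{(2)}\mathcal L^{\bullet,\bullet}\simeq X_{Hod}\simeq H.$$

**(c)** *For arbitrary $X$, the equivalences in (b) hold in formal stacks on the category of test rings $A$ for which the nilradical of $\pi_0A$ is nilpotent. This category contains all Noetherian test rings.*

Formal groupoids and their deloopings are defined in [M, §2] only in the laft setting. So (a) and (b) give [M, Theorem 1.1] in full, with no smoothness, affineness or separatedness assumption. Remark 3 shows that the restriction on test rings in (c) cannot simply be dropped.

## 3. Standard facts

We use that colimits of prestacks are stable under base change, and that the realization of a Čech nerve in prestacks is the image of the map. We also quote four standard facts.

**(S1) Gluing** ([SAG, §§16.1, 17.3], [GR, Ch. 1]). A derived scheme $X$ satisfies (F1) and (F2). It also satisfies $X(C\times_DE)\simeq X(C)\times_{X(D)}X(E)$ when both maps to $D$ are surjective on $\pi_0$.

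**(S2) Square-zero extensions** ([HA, §7.4.1]). Let $D'\to D$ be either $\tau_{\le n+1}A\to\tau_{\le n}A$, or a surjection of discrete rings with square-zero kernel. Then $D'\simeq D\times_{D\oplus M[1]}D$ for a connective $D$-module $M$. Both maps $D\to D\oplus M[1]$ are sections of the projection.

**(S3) Presentation of an affine stack** ([T, §2.2], with the usual identification of cosimplicial and coconnective algebras in characteristic zero). Let $N$ be a coconnective algebra over $R=\mathbb Q[t]$, and let $P^\bullet$ be a cofibrant cosimplicial model. Then each $P^j$ is a discrete $R$-algebra, $N\simeq\operatorname{Tot}P^\bullet$, and $\operatorname{Spec}^\Delta N\simeq|\operatorname{Spec}P^\bullet|$. More precisely, $\operatorname{Map}_{R\text{-alg}}(N,C)\simeq|\operatorname{Hom}_R(P^\bullet,C)|$ for every discrete $R$-algebra $C$.

**(S4) Sullivan models** ([FHT, §12], [DAG, §4.1]). Let $K$ be a field of characteristic zero. A cdga over $K$ with $H^{<0}=0$ and $H^0=K$ has a cofibrant model generated in positive cohomological degrees. This model has exactly one map to $K$, so the space of augmentations of the cdga is connected.

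Finally, we record three direct consequences of the definition of formality. Limits of formal prestacks are formal. A prestack that inverts nilpotent surjections, such as any $Y_{dR}$, is formal. And for a map of test rings $A\to C$:

> $(*)$ If $F$ is formal, then so is the functor $D\mapsto F(C\otimes_AD)$ on connective $A$-algebras.

In $(*)$, condition (F2) holds because tensoring preserves the squares in question. Condition (F1) follows by interchanging two limits, since $\tau_{\le j}(C\otimes_AD)\simeq\tau_{\le j}(C\otimes_A\tau_{\le n}D)$ for $n\ge j$.

## 4. Nilpotent descent

**Lemma 1.** *Let $F$ be a formal prestack and $A$ a test ring. Let $U\subset\operatorname{Spec}A$ be a subprestack through which $\operatorname{Spec}(\pi_0A/I)$ factors, for some nilpotent ideal $I$. Then $F(A)\to\operatorname{Map}(U,F)$ is an equivalence.*

*Proof.* We consider only those $A$-algebras $D$ for which $A\to D$ is a nilpotent surjection. Put

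$$G(D)=\operatorname{Map}(U\times_{\operatorname{Spec}A}\operatorname{Spec}D,\,F)
=\lim_{\operatorname{Spec}C\to U}F(C\otimes_AD).$$

By $(*)$, $G$ satisfies (F1) and (F2). Call $D$ *good* if $F(E)\to G(E)$ is an equivalence for every such $A$-algebra $E$ that receives a map from $D$.

The algebra $\pi_0A/I$ is good, because $U$ pulls back to the whole of its spectrum.

Suppose $D$ is good and $D'\to D$ is as in (S2). Let $E$ be a $D'$-algebra. Tensoring $D'\simeq D\times_{D\oplus M[1]}D$ with $E$ writes $E$ as a fibre product of three algebras, each receiving a map from $D$. Both $F$ and $G$ preserve this fibre product, so $D'$ is good.

By induction every $\pi_0A/I^r$ is good, hence so is $\pi_0A$, and hence so is every $\tau_{\le n}A$. Now (F1) gives $F(A)\simeq G(A)$. ∎

Every ring in this proof receives a nilpotent surjection from $A$ or from one of the rings $C$. So the lemma also holds on the smaller category of test rings in part (c) of the Theorem.

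**Corollary 2.** *Let $f:Y'\to Y$ be a nil-isomorphism of formal stacks. Assume that $Y'$ and $Y$ are laft, or work on test rings with nilpotent nilradical. Then $\mathrm B\check C_\bullet(f)\simeq Y$.*

*Proof.* Let $U=|\check C_\bullet(f)|\subset Y$ be the image of $f$ in prestacks. We must show that $\operatorname{Map}(Y,F)\simeq\operatorname{Map}(U,F)$ for every formal $F$.

Any point $y\in Y(A)$ lifts to $Y'$ over $A_{red}$. The ring $A_{red}$ is the filtered colimit of the rings $\pi_0A/I$ with $I$ nilpotent. So under either hypothesis, $y$ already lifts over some $\pi_0A/I$. Lemma 1 then gives

$$F(A)\simeq\operatorname{Map}(U\times_Y\operatorname{Spec}A,\,F).$$

Take the limit over all pairs $(A,y)$. ∎

## 5. Maps out of the filtered circle

Apply $\underline{\operatorname{Map}}(\operatorname{Spec}^\Delta_\Theta(-),X_\Theta)$ to the limit diagram defining $N_{m,n}$. This gives a map

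$$c:\mathcal L^{m,n}\longrightarrow\check C_m(X_\Theta\to Z^n),$$

natural in $[m]$, $[n]$ and $X$.

**Lemma 3.** *The map $c$ is an equivalence for every derived scheme $X$.*

*Proof.* Both sides are Zariski sheaves, so we may evaluate on a test ring $A$ with $L$ trivial. Then $A$ is an algebra over $R=\mathbb Q[t]$. Put $N=N_{m,n}(R)$ and choose $P^\bullet$ as in (S3). We have

$$\mathcal L^{m,n}(A)=\operatorname{Map}(S_A,X),\qquad S_A=|\operatorname{Spec}(P^\bullet\otimes_RA)|.$$

*Affine $X$.* We claim that $N\otimes_RM\to\operatorname{Tot}(P^\bullet\otimes_RM)$ is an equivalence for every connective $R$-module $M$. It is one for free $M$, since cohomology commutes with direct sums. It is then one for discrete $M$, since $R$ is a principal ideal domain, and for truncated $M$ by extensions. Finally, both sides commute with the Postnikov limit of $M$, since $N$ is perfect and each $P^j$ is connective.

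Taking $M=A$ gives $\mathcal O(S_A)\simeq N_{m,n}(A)$. So for affine $X$,

$$\mathcal L^{m,n}(A)\simeq\operatorname{Map}_{k\text{-alg}}(\mathcal O(X),N_{m,n}(A)).$$

The functor $\operatorname{Map}_{k\text{-alg}}(\mathcal O(X),-)$ preserves limits, so $c$ is an equivalence.

*General $X$.* The first projection $N_{m,n}(A)\to A$ gives a section $s:\operatorname{Spec}A\to S_A$, and makes $c$ a map over $X(A)$. We compare the fibres over a point $x\in X(A)$. After localizing $A$, we may assume that $x$ lands in an affine open $V\subset X$. By the affine case, it suffices to show that neither fibre changes when $X$ is replaced by $V$.

A point of the target fibre consists of points $x_0=x,x_1,\dots,x_m$ of $X(A)$, together with identifications of their images in $X(N_n(A))$. Since $A\to N_n(A)$ has a retraction, each $x_i$ is equivalent to $x$. So each lands in $V$.

A point of the source fibre is a map $g:S_A\to X$ with $gs\simeq x$. Let $A\to K$ be a map to a field. The space of $K$-points of $S_A$ over it is the space of augmentations of $N\otimes_RK$, which is connected by (1) and (S4). Thus every field-valued point of $S_A$ factors through $s$, and so $g$ lands in $V$. ∎

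## 6. Proof of the Theorem

**The first nerve.** The map $A\to\overline A$ is surjective on $\pi_0$, so (S1) gives

$$Z^n(A)=X(N_n(A))\simeq X(A)\times_{X(\overline A)}\cdots\times_{X(\overline A)}X(A).$$

That is, $Z^\bullet\simeq\check C_\bullet(X_\Theta\to W)$. Completion commutes with fibre products and fixes $X_\Theta$. Hence $X^\bullet_\lambda\simeq\check C_\bullet(X_\Theta\to H)$.

**The second nerve.** By (1), the ring $N_n(A_{red})$ is discrete. So $X(A_{red})\to X(N_n(A_{red}))$ is a map of sets. It has a retraction, so it is injective. Thus $(X_\Theta)_{dR}\to (Z^n)_{dR}$ is a monomorphism, and so is its base change $X^n_\lambda\to Z^n$. Composing with a monomorphism does not change a Čech nerve, so Lemma 3 gives

$$\mathcal L^{\bullet,n}\simeq\check C_\bullet(X_\Theta\to Z^n)\simeq\check C_\bullet(X_\Theta\to X^n_\lambda).$$

This proves (2). For fixed $n$, the object $\mathcal L^{\bullet,n}$ is a Čech nerve. For fixed $m$, the object $\mathcal L^{m,\bullet}$ is an iterated fibre product of groupoids. So $\mathcal L^{\bullet,\bullet}$ is a 2-groupoid.

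**Formality and finiteness.** By (2), all the prestacks in the Theorem are finite limits of $X_\Theta$, $W$, $(X_\Theta)_{dR}$ and $W_{dR}$. These four are formal by §3; for $W$, apply $(*)$ with $C=\overline A$. They are stacks, because $A\mapsto\overline A$ and $A\mapsto A_{red}$ commute with étale base change. They are laft when $X$ is, because these two operations commute with filtered colimits and take $n$-truncated rings to $(n+1)$-truncated rings.

The maps from $X_\Theta$ to the completions $H$ and $X_\lambda^n$ are nil-isomorphisms. By (2), so is the map to $\mathcal L^{m,n}$.

**The $(1,1)$ term.** In characteristic zero, $\operatorname{Sym}^j(L[-1])=(\Lambda^jL)[-j]=0$ for $j\ge2$. By (1), $N_{1,1}$ is therefore the free algebra on $L[-1]$. Hence

$$S^{1,1,1}_{fil}(A)=\operatorname{Map}_A(L[-1],A)$$

for discrete $A$, so $S^{1,1,1}_{fil}$ is the classifying stack of the additive group of the line bundle $L^{-1}$ on $\Theta$. This classifying stack is the filtered circle $S^1_{fil}$ in characteristic zero [MRT, §1.2]. Thus $\mathcal L^{1,1}\simeq\mathcal L_{fil}(X)$, and (a) is proved.

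**Delooping.** Under the hypothesis of (b) or of (c), apply Corollary 2 to the two nerves in (2). It gives $\mathrm B\mathcal L^{\bullet,n}\simeq X^n_\lambda$, naturally in $[n]$, and $\mathrm BX^\bullet_\lambda\simeq H$. Therefore

$$\mathrm B^{(2)}\mathcal L^{\bullet,\bullet}\simeq\mathrm BX^\bullet_\lambda=X_{Hod}\simeq H.\qquad∎$$

## 7. Remarks

These remarks are not used in the proof.

**1. Comparison of conventions.** In [M], $k$ is a field and $\mathrm B$ is the inverse of the Čech nerve functor on laft formal prestacks receiving a nil-isomorphism from $X_\Theta$. By (2), this inverse sends $\mathcal L^{\bullet,n}$ to $X^n_\lambda$, and sends $X^\bullet_\lambda$ to $H$. So our deloopings are the ones in [M].

The order of delooping does not matter. By (2), $\mathcal L^{m,n}$ is the cotensor of $X_\Theta$, in stacks over $H$, with the join of the sets $\{0,\dots,m\}$ and $\{0,\dots,n\}$. This is symmetric in $m$ and $n$.

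**2. The de Rham stack and Simpson's quotient.** Where $t$ is invertible we have $\overline A=0$. There $H=X_{dR}$ and $\mathcal L^{1,1}=X\times_{X\times X}X=\mathcal LX$. Running the proof on these test rings gives the corollary $\mathrm B^{(2)}\mathcal LX\simeq X_{dR}$ of [M].

In general, (S1) gives $H(A)=X(A')$, where

$$A'=\overline A\times_{\overline{A_{red}}}A_{red}
=\operatorname{cofib}\big(L\otimes_A\operatorname{fib}(A\to A_{red})\to A\big).$$

This is the ring stack of [B, §2.3]. The map $\pi_0A\to\pi_0A'$ is surjective, and its kernel consists of nilpotent elements. If $X$ is smooth, $X(A)\to H(A)$ is therefore surjective on components. In that case $H$ is also the ordinary quotient $|X^\bullet_\lambda|$, which is Simpson's definition.

**3. Some finiteness is necessary.** Let $k$ be a field, let $X=\operatorname{Spec}k[x_1,x_2,\dots]$, and allow all test rings. Let $J(A)\subset(\pi_0A)^{\mathbb N}$ be the subgroup of sequences $(a_i)$ such that, for some $r$, we have $a_i^r=0$ for all $i$. Let $F$ be the étale sheafification of $A\mapsto(\pi_0A)^{\mathbb N}/J(A)$. The presheaf inverts nilpotent surjections. So does $F$, by topological invariance of the étale site. Hence $F$ is a formal stack.

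The evident map $q:X_\Theta\to F$ extends to a cocone on $\mathcal L^{\bullet,\bullet}$. Indeed, $F$ is set-valued, and $\mathcal L^{\bullet,0}$ and $\mathcal L^{0,\bullet}$ are constant with value $X_\Theta$.

Now take $A=k[a_1,a_2,\dots]/(a_i^{i+1})_{i\ge1}$ with $t=1$, and put $a=(a_i)$. The pair $(a,0)$ is a point of $X^1_\lambda(A)$. But $q(a)\ne q(0)$, because $a$ does not lie in $J$ after any faithfully flat extension. So $q$ does not extend to a cocone on $X^\bullet_\lambda$, and the natural map $\mathcal L^{\bullet,\bullet}\to X_\lambda^\bullet$ cannot induce an equivalence on colimits in formal stacks. Some hypothesis is therefore needed, either on $X$ as in (b) or on the test rings as in (c).
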